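\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Oll}{\mathrm{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Ollivier curvature and the Bakry--\'Emery dimension of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

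\begin{document}

\begin{abstract}
Ollivier derived a sharp diameter bound from an estimate for the $L^1$-Wasserstein distance between two heat kernels taken at different times. He asked whether the constant in this estimate is related to the dimension in the Bakry--\'Emery condition. We answer this question. For a diffusion of unit speed on a proper geodesic space, reversible or not, the infinitesimal form of Ollivier's estimate with constant $N-1$ is equivalent to the curvature-dimension condition with dimension $N$, in its Wasserstein form. In particular, it characterizes $\RCD(K,N)$ spaces among infinitesimally Hilbertian spaces with doubling and Poincar\'e inequalities. For jump processes the implication fails. We also obtain sharp $L^1$-Wasserstein and total variation estimates on $\RCD(K,N)$ spaces. The proof applies the extremal Lipschitz extension, which Hua, M\"unch and Zhang \cite{HMZ} used to construct coordinates on graphs, to the Gaussian quantile of a solution of the heat equation.
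\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The curvature-dimension condition}
Let $L$ be a Markov generator, and put
$$\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big),\qquad \Gamma_2(f)=\tfrac12L\Gamma(f,f)-\Gamma(f,Lf).$$
The curvature-dimension condition of Bakry--\'Emery \cite{BE} reads
\begin{align}
\Gamma_2(f)\ge K\,\Gamma(f,f)+\frac1N(Lf)^2.\label{BE}
\end{align}
For the Laplacian of a Riemannian manifold, it says that the Ricci curvature is at least $K$ and the dimension is at most $N$. Lott--Villani \cite{LV} and Sturm \cite{St06} defined such bounds on metric measure spaces by optimal transport. Their condition together with the linearity of the heat flow, called infinitesimal Hilbertianity, is denoted by $\RCD(K,N)$. It is equivalent to a weak form of \eqref{BE}; see \cite{AGS,EKS,AMS,CMi,Li}.

Von Renesse--Sturm \cite{vRS} showed that a lower Ricci bound on a manifold amounts to a contraction property of the heat flow in the Wasserstein distances $W_p$. To detect the dimension as well, one runs two heat flows for different times. Kuwada \cite{Kuw15} and Erbar--Kuwada--Sturm \cite{EKS} proved that the resulting estimate for $W_2$ is a dual form of \eqref{BE}; see also \cite{BGGK}. Throughout the paper $K\in\R$, $N\in(1,\infty)$, and
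$$\theta=\theta(s,t):=\frac{s+\sqrt{st}+t}{3}.$$
Quotients with denominator $K\theta=0$ are understood as limits.

\begin{thm}[{\cite[Theorem 7]{EKS}}, with \cite{CMi,Li}]\label{thm:EKS}
Let $(X,d,\mm)$ be an infinitesimally Hilbertian geodesic metric measure space with full support and at most exponential volume growth. If it is an $\RCD(K,N)$ space, then its heat flow $H_t$ satisfies
\begin{align}
W_2(H_s\mu,H_t\nu)^2\le e^{-2K\theta}W_2(\mu,\nu)^2+2N\,\frac{1-e^{-2K\theta}}{2K\theta}\,(\sqrt t-\sqrt s)^2\label{EKS}
\end{align}
for all $s,t\ge0$ and all probability measures $\mu,\nu$ with finite second moments. The converse holds provided that every $f\in W^{1,2}$ with $|Df|\le1$ has a $1$-Lipschitz representative.
\end{thm}

\subsection{The setting of diffusions on metric spaces}
Let $(X,d)$ be a proper geodesic space with more than one point, and write $d_z:=d(z,\cdot)$. For a continuous cost $c:[0,\infty)\to[0,\infty)$, let
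$$\TT_c(\mu,\nu):=\inf_\pi\int c(d(x,y))\,d\pi(x,y),$$
where $\pi$ runs over the couplings of $\mu$ and $\nu$. Thus $W_p^p=\TT_c$ for $c(r)=r^p$. By the Kantorovich duality \cite[Theorem 5.10]{Vil},
\begin{align}
\TT_c(\mu,\nu)=\sup\Big\{\int F\,d\mu+\int G\,d\nu\;\Big|\;F,G\in C_b(X),\ F(x)+G(y)\le c(d(x,y))\Big\}.\label{dual}
\end{align}
If the first moments are finite, then $W_1(\mu,\nu)$ is the maximum of $\int w\,d(\mu-\nu)$ over all $1$-Lipschitz functions $w$.

By a \emph{diffusion} on $X$ we mean a Markov process $(\xi_t,\PP_x)$ with continuous paths and infinite lifetime, whose semigroup $P_t$ is Feller, i.e.\ strongly continuous on $C_0(X)$. The law of $\xi_t$ under $\PP_x$ is denoted by $p_t^x$. No reference measure and no reversibility are required. The next condition says that $d$ is the metric belonging to the diffusion.

\begin{defi}\label{def:unit}
A diffusion has \textbf{unit speed} if every distance function has quadratic variation $2t$ along it. That is, for all $x,z\in X$ and $0<s<t$, with $t_k=s+k(t-s)/n$,
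$$\sum_{k=0}^{n-1}\big(d_z(\xi_{t_{k+1}})-d_z(\xi_{t_k})\big)^2\longrightarrow 2(t-s)\quad\text{in $\PP_x$-probability as }n\to\infty.$$
\end{defi}

This holds for a diffusion generated by $\Delta+Z$ on a complete manifold, where $Z$ is a smooth vector field. The main non-smooth examples are the following. We call $(X,d,\mm)$ a \emph{PI space} if $\mm$ is positive and finite on balls, and for every $R$ there is a constant $C$ such that
$$\mm(B_{2r})\le C\mm(B_r),\qquad \int_{B_r}|f-f_{B_r}|^2\,d\mm\le Cr^2\int_{B_{2r}}(\lip f)^2\,d\mm$$
for all balls of radius $r\le R$ and all Lipschitz functions $f$. Here $f_{B_r}$ is the mean value and $\lip f$ is the pointwise Lipschitz constant. Every $\RCD(K,N)$ space is a PI space \cite{St06,Raj}. The heat flow of any infinitesimally Hilbertian PI space is a diffusion of unit speed; see Lemma~\ref{lem:PI}.

\subsection{Ollivier's problem and the main theorems}
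The coarse Ricci curvature of Ollivier \cite{O09} is the rate at which a Markov process contracts $W_1$. A positive lower bound for it does not give the Bonnet--Myers theorem, as the Ornstein--Uhlenbeck process shows. Ollivier therefore considered the stronger estimate
\begin{align}
W_1(p_s^x,p_t^y)\le e^{-K\min(s,t)}d(x,y)+C\,\frac{(\sqrt t-\sqrt s)^2}{d(x,y)}\label{Ollivier}
\end{align}
for small $s,t$ and $K>0$. He deduced that the diameter is at most $\pi\sqrt{C/K}$; see \cite[Section 6]{O09}, where the constant is written as $C/2$. His list of open problems contains the following question.

\begin{prob}[{\cite[Problem R]{O10}}]\label{prob}
Is the constant $C$ in \eqref{Ollivier} related to a dimension, and in particular to the dimension $N$ in the Bakry--\'Emery condition?
\end{prob}

We work with the infinitesimal form of \eqref{Ollivier}. It is a weaker hypothesis, and it asks for no uniformity in $x$ and $y$. For $x\ne y$ and $\alpha,\beta\ge0$, put
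$$D_{\alpha,\beta}(x,y):=\limsup_{t\downarrow0}\frac{W_1(p^x_{\alpha^2t},p^y_{\beta^2t})-d(x,y)}{t}.$$
Thus $-D_{1,1}(x,y)/d(x,y)$ is the Ollivier curvature in continuous time.

\begin{defi}\label{def:O}
A Markov process satisfies \textbf{Ollivier's condition} $\Oll(K,N)$ if, for all $x\neq y$ and $\alpha,\beta\ge0$,
$$D_{\alpha,\beta}(x,y)\le-\min(K\alpha^2,K\beta^2)\,d(x,y)+(N-1)\frac{(\alpha-\beta)^2}{d(x,y)}.$$
\end{defi}

Clearly \eqref{Ollivier} implies $\Oll(K,C+1)$. Our answer to Problem~\ref{prob} is that, in this infinitesimal form, $C+1$ is exactly the Bakry--\'Emery dimension.

\begin{thm}\label{thm:main1}
An infinitesimally Hilbertian PI space is an $\RCD(K,N)$ space if and only if its heat flow satisfies $\Oll(K,N)$.
\end{thm}

This follows from a statement about arbitrary diffusions.

\begin{thm}\label{thm:main2}
A diffusion of unit speed satisfies $\Oll(K,N)$ if and only if
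\begin{align}
W_2(p_s^x,p_t^y)^2\le e^{-2K\theta}d(x,y)^2+2N\,\frac{1-e^{-2K\theta}}{2K\theta}\,(\sqrt t-\sqrt s)^2\label{W2}
\end{align}
for all $x,y\in X$ and $s,t\ge0$.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item On a smooth manifold, both conditions can be computed with Jacobi fields and couplings by parallel transport; see \cite{O09,Kuw15}. Neither tool is available in our setting. The inequality $W_1\le W_2$ only shows that \eqref{W2} implies $\Oll(K,N+1)$, and it gives nothing in the other direction.
\item The closest results on non-smooth spaces that we know of are the following. Savar\'e \cite{Sav} proved that $\RCD(K,\infty)$ implies contraction in every $W_p$. Han \cite{Han} derived $\RCD(K,\infty)$ from an $L^q$ gradient estimate, $q<\infty$, under an a priori second-order regularity assumption. These results do not involve the dimension, and $W_1$ corresponds to $q=\infty$. Cavalletti--Milman \cite{CMi} and Cavalletti--Mondino \cite{CMo} characterized the curvature-dimension condition through $L^1$-transport rays and Laplacians of signed distance functions. They assume that the space is essentially non-branching, which we do not.
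\item Some hypothesis on the process is necessary. The condition $\Oll(K,N)$ does not imply \eqref{BE} on weighted graphs, nor for diffusions without unit speed; see the Appendix.
\end{enumerate}
\end{rem}

Our method applies to every increasing cost; see Theorem~\ref{thm:comp}. We record two consequences, which hold in particular on $\RCD(K,N)$ spaces. The second one is due to Kuwada--Sturm \cite{KS} in the case of manifolds.

\begin{cor}\label{cor:main}
Suppose that a diffusion of unit speed satisfies $\Oll(K,N)$.
\begin{enumerate}[(i)]
\item If $N\ge3$, then for all $x\ne y$ and $s,t\ge0$,
$$W_1(p_s^x,p_t^y)\le e^{-K\theta}d(x,y)+(N-1)\frac{\sinh K\theta}{K\theta}\,\frac{(\sqrt t-\sqrt s)^2}{d(x,y)}.$$
\item If $N$ is an integer, then $\|p_t^x-p_t^y\|_{TV}\le\|\bar p_t^{\bar x}-\bar p_t^{\bar y}\|_{TV}$. Here $\bar p$ is the heat kernel of the simply connected $N$-dimensional space form of Ricci curvature $K$, and $\bar x,\bar y$ are points at distance $d(x,y)$.
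\end{enumerate}
\end{cor}

The restriction $N\ge3$ in (i) is optimal; see Example~\ref{ex:three}.

We now describe the proof. Ollivier curvature only sees $1$-Lipschitz functions. In their positive mass theorem on graphs, Hua--M\"unch--Zhang \cite{HMZ}, following \cite{HM}, produce such functions by the extremal extensions $\sup_x(f(x)-d(x,\cdot))$ and $\inf_x(f(x)+d(x,\cdot))$. The curvature condition forces these extensions to behave like Euclidean coordinates. We apply the extension to $\sqrt{2t}\,\Phi^{-1}(P_tf)$, where $\Phi$ is the standard normal distribution function. Squeezing the extension between two distance functions shows that it diffuses like a Euclidean coordinate. This leads to a sharp bound for the distance between two sets in terms of their heat kernel measures. We apply the bound to the superlevel sets of a pair $F,G$ in \eqref{dual} and integrate over the quantiles. The $N-1$ transversal directions then come from Ollivier's condition, and the remaining one comes from the Gaussian variable.

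The transform $\Phi^{-1}(P_tf)$ goes back to Bakry--Ledoux \cite{BL}. Borell \cite{Bor} combined it with a maximum principle in several variables to prove Ehrhard's inequality. Bakry--Gentil--Ledoux \cite{BGL} used it to pass from \eqref{BE} with $N=\infty$ to Wasserstein contraction via level sets. Two-point maximum principles under curvature bounds appear in \cite{AC,MW}.

Section~\ref{sec:lip} studies Lipschitz functions along a diffusion. Section~\ref{sec:comp} contains the inequality for sets and the comparison theorem. The results stated above are proved in Section~\ref{sec:proofs}, and the Appendix collects the counterexamples.

\section{Lipschitz functions along a diffusion}\label{sec:lip}
In this section and the next, we fix a diffusion of unit speed such that, for some $\Lambda>0$ and all $x\ne z$,
\begin{align}
D_{1,0}(x,z)=\limsup_{t\downarrow0}\frac{P_td_z(x)-d_z(x)}{t}\le\Lambda\Big(d_z(x)+\frac1{d_z(x)}\Big).\label{Lap}
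\end{align}
This Laplacian comparison follows from $\Oll(K,N)$. Since $W_1\le W_2$, it also follows from \eqref{W2}. We will use twice the following case of H\"older's inequality:
\begin{align}
\E|U|=O(t)\ \text{ and }\ \E U^4=O(t^2)\quad\Longrightarrow\quad \E U^2=O(t^{4/3}).\label{Holder}
\end{align}

\subsection{The radial process}
\begin{lemma}\label{lem:super}
Let $f,g\in C_0(X)+\R$ with $g\ge0$. Suppose that for every $x$,
$$\limsup_{t\downarrow0}\frac{P_tf(x)-f(x)}{t}\le g(x).$$
Then $f(\xi_t)-\int_0^tg(\xi_s)\,ds$ is a supermartingale under every $\PP_x$.
\end{lemma}

\begin{proof}
By the Markov property, it suffices to show that
$$u_t:=P_tf-f-\int_0^tP_sg\,ds-\eps t\le0$$
for $\eps>0$ and $t\in[0,T]$. The function $u$ is jointly continuous. If $X$ is not compact, then $u$ has a non-positive limit at infinity, uniformly in $t\le T$. So if $u$ is positive somewhere, it attains a positive maximum at some $(t,x)$ with $t>0$. Evaluating
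$$u_t=P_hu_{t-h}+(P_hf-f)-\int_0^hP_sg\,ds-\eps h$$
at $x$ gives $u_t(x)\le u_t(x)-\eps h+o(h)$, a contradiction.
\end{proof}

The next proof uses a semimartingale decomposition of $d_z(\xi_t)$. On $\RCD(K,N)$ spaces, such a decomposition was obtained in \cite{KK}.

\begin{lemma}\label{lem:radial}
\begin{enumerate}[(i)]
\item There is $C=C(\Lambda)$ such that $\E_x\,d(x,\xi_{t\wedge T})^4\le Ct^2$ for all $x$ and $t\le1$. Here $T$ is either $\infty$ or the exit time from a ball centered at $x$.
\item Let $x\neq z$. Along any sequence $t\downarrow0$ for which $(P_td_z(x)-d_z(x))/t$ is bounded below, we have $\Var_{p_t^x}(d_z)=2t+o(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in X$ and $0<\eps<\min(1,R)$. The domain of the generator $L$ is dense in $C_0(X)$. Hence there is a function $\varphi$, equal to a constant plus an element of this domain, with $\varphi(z)<0$ and $\varphi>R$ on $\{d_z\ge\eps\}$. Put
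$$f:=\min(d_z,R,\varphi).$$
Then $f=\varphi$ near $z$, and $f=\min(d_z,R)$ on $\{d_z\ge\eps\}$.

At each point, $P_tf-f$ is at most the same expression for whichever of the three functions attains the minimum there. So $\limsup_{t\downarrow0}(P_tf-f)/t$ is at most $\|L\varphi\|_\infty$ on the compact set $\{f=\varphi\}\subset\{d_z<\eps\}$. It is at most $0$ on $\{f=R\}$, and at most $\Lambda(d_z+1/d_z)$ elsewhere. Therefore Lemma~\ref{lem:super} applies with a function $g$ that equals $\Lambda(d_z+1/d_z)$ on $\{\eps\le d_z\le R\}$. The Doob--Meyer decomposition gives
\begin{align}
f(\xi_t)=f(\xi_0)+M_t+\int_0^tg(\xi_s)\,ds-J_t,\label{DM}
\end{align}
where $M$ is a continuous martingale, $J$ is continuous and non-decreasing, and $M_0=J_0=0$. Applying Definition~\ref{def:unit} on intervals with rational endpoints, we get
$$d\langle M\rangle_t=2\,dt\quad\text{on }\{t\mid\eps<d_z(\xi_t)<R\}.$$

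(i) Take $z=x$, and let $T$ be the exit time from $B_R(x)$. Put
$$Y_t:=(f(\xi_{t\wedge T})-\eps)_+=(d_x(\xi_{t\wedge T})-\eps)_+.$$
Before time $T$ we have $Y_t\,g(\xi_t)\le2\Lambda(1+Y_t^2)$. It\^o's formula and \eqref{DM} yield
$$\E Y_t^2\le C\int_0^t(1+\E Y_s^2)\,ds,\qquad \E Y_t^4\le C\int_0^t(\E Y_s^2+\E Y_s^4)\,ds,$$
with $C=C(\Lambda)$. By Gronwall's lemma, $\E Y_t^4\le Ct^2$ for $t\le1$, with a larger $C(\Lambda)$. Let $\eps\to0$. The case $T=\infty$ follows from Fatou's lemma as $R\to\infty$.

(ii) Let $r=d(x,z)$, $\eps<r/2$ and $R=2r$. Let $T$ be the exit time from $B_{r/2}(x)$, and put $\zeta_t:=d_z(\xi_t)-r$. By (i), $\PP_x(T\le t)=O(t^2)$, and hence $\E|\zeta_t-\zeta_{t\wedge T}|=O(t^2)$. By \eqref{DM},
$$\zeta_{t\wedge T}=M_{t\wedge T}-J_{t\wedge T}+O(t).$$
Taking expectations and using the hypothesis, we find $\E J_{t\wedge T}=O(t)$ along the sequence. Thus $U:=\zeta_t-M_{t\wedge T}$ satisfies $\E|U|=O(t)$. Moreover $\E U^4=O(t^2)$, by (i) and because $\langle M\rangle_{t\wedge T}\le2t$. So $\E U^2=o(t)$ by \eqref{Holder}. The claim follows since $\Var(M_{t\wedge T})=2\E(t\wedge T)=2t+o(t)$.
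\end{proof}

\subsection{Almost extremal Lipschitz functions}
A $1$-Lipschitz function that almost realizes the distance between two heat kernels has the variance of a Euclidean coordinate.

\begin{lemma}\label{lem:var}
Let $x\ne y$ and $\alpha,\beta\ge0$. Suppose that along a sequence $s\downarrow0$ there are $1$-Lipschitz functions $w_s$ with
$$P_{\alpha^2s}w_s(x)-P_{\beta^2s}w_s(y)\ge d(x,y)-O(s).$$
Then, along this sequence,
$$\Var_{p^x_{\alpha^2s}}(w_s)=2\alpha^2s+o(s),\qquad\Var_{p^y_{\beta^2s}}(w_s)=2\beta^2s+o(s).$$
\end{lemma}

\begin{proof}
Let $r=d(x,y)$, let $z$ be a midpoint of $x$ and $y$, and let $\xi,\xi'$ have laws $p^x_{\alpha^2s},p^y_{\beta^2s}$. The function $w_s$ lies between the two extremal Lipschitz extensions of its value at $z$. That is,
$$e^+:=w_s(z)+d_z-w_s\ge0,\qquad e^-:=w_s-w_s(z)+d_z\ge0.$$
By the hypothesis,
$$0\le\E e^+(\xi)+\E e^-(\xi')\le\Big(\E d_z(\xi)-\frac r2\Big)+\Big(\E d_z(\xi')-\frac r2\Big)+O(s).$$
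By \eqref{Lap}, each bracket is bounded above by $O(s)$. It follows that both brackets, as well as $\E e^+(\xi)$ and $\E e^-(\xi')$, are $O(s)$ in absolute value.

Lemma~\ref{lem:radial}(ii) now gives $\Var d_z(\xi)=2\alpha^2s+o(s)$, the case $\alpha=0$ being trivial. Since $e^+$ is $2$-Lipschitz, Lemma~\ref{lem:radial}(i) shows that \eqref{Holder} applies to $U=e^+(\xi)-\E e^+(\xi)$. Hence $\Var e^+(\xi)=o(s)$. As $w_s-d_z+e^+$ is constant, the first assertion follows. The second follows in the same way from $e^-$.
\end{proof}

\section{The comparison theorem}\label{sec:comp}
In this section $\alpha,\beta>0$ are fixed. We set $\Phi^{-1}(u):=-\infty$ for $u\le0$.

\subsection{The distance between two sets}
\begin{prop}\label{prop:sets}
Let $0<5\eta<r_0$ and $\Omega\in\R$. Suppose that $D_{\alpha,\beta}(x,y)<\Omega$ whenever $|d(x,y)-r_0|\le5\eta$. Then there is $h_0>0$ such that the following holds for $0<h<h_0$ and $\delta:=h^{3/2}$. If $A,B$ are compact sets with $|d(A,B)-r_0|\le\eta$, and if $x,y\in X$ and $z_1,z_2\in\R$ satisfy
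$$p^x_{\alpha^2h}(A)\ge\Phi(z_1)+\delta,\qquad p^y_{\beta^2h}(B)\ge\Phi(z_2)+\delta,$$
then
\begin{align}
d(A,B)\le d(x,y)+\Omega h-\sqrt{2h}\,(\alpha z_1+\beta z_2).\label{sets}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:radial}(i), we can choose $h_0$ so that for $h<h_0$ we have $\delta<\frac12$ and
\begin{align}
p_t^x(X\setminus B_\eta(x))&\le\delta\quad\text{for all }x\in X,\ t\le\max(\alpha^2,\beta^2)h,\label{h1}\\
|\Omega|h+2(\alpha+\beta)\sqrt h\,\Phi^{-1}(1-\delta)&\le\eta.\label{h2}
\end{align}

\textit{Step 1. Pass to Gaussian quantiles}

Write $\rho=d(A,B)$ and $\ell=d(\cdot,B)$. Let $\tau\in(0,h)$, $\kappa=\tau^{1/4}$ and $\sigma(t)=\sqrt{2(t+\tau)}$. With the cutoff functions $\chi_A=(1-d(\cdot,A)/\eta)_+$ and $\chi_B=(1-d(\cdot,B)/\eta)_+$, define
$$f_1:=\chi_A\,\Phi\Big(\frac{\ell-\rho+\kappa}{\alpha\sigma(0)}\Big),\qquad f_2:=\chi_B\,\Phi\Big(\frac{\kappa-\ell}{\beta\sigma(0)}\Big).$$
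For $t\in[0,h]$ put
\begin{align*}
u_1(t,\cdot)&:=P_{\alpha^2t}f_1-\delta,&V_1&:=\alpha\sigma(t)\,\Phi^{-1}(u_1),\\
u_2(t,\cdot)&:=P_{\beta^2t}f_2-\delta,&V_2&:=\beta\sigma(t)\,\Phi^{-1}(u_2).
\end{align*}
Since $u_i\le1-\delta$, the functions $V_i$ are bounded above and continuous with values in $[-\infty,\infty)$. We claim that
\begin{align}
\Theta(t,x,y):=V_1(t,x)+V_2(t,y)-d(x,y)+\rho-2\kappa-\Omega t\le0\label{Theta}
\end{align}
on $[0,h]\times X\times X$. As $\tau\to0$, we have $\kappa\to0$, $\inf_Af_1\to1$ and $\inf_Bf_2\to1$. So \eqref{Theta} at $t=h$ implies \eqref{sets}.

\textit{Step 2. Locate the maximum}

At time zero, $\Theta(0,x,y)\le\ell(x)-\ell(y)-d(x,y)\le0$. By \eqref{h1}, $V_1(t,x)=-\infty$ if $d(x,A)>2\eta$, and $V_2(t,y)=-\infty$ if $d(y,B)>2\eta$. Suppose that \eqref{Theta} fails. Since $X$ is proper, $\Theta$ then attains a positive maximum at some $(t_0,x_0,y_0)$ with $t_0>0$.

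Put $r=d(x_0,y_0)$. The preceding remarks give $r\ge\rho-4\eta$, while \eqref{h2} and the positivity of the maximum give $r\le\rho+\eta$. Hence $|r-r_0|\le5\eta$. In particular, $x_0\ne y_0$ and
\begin{align}
D_{\alpha,\beta}(x_0,y_0)<\Omega.\label{strict}
\end{align}

\textit{Step 3. Separate by an extremal Lipschitz extension}

Let $H:=V_1(t_0,x_0)+V_2(t_0,y_0)-r$. For small $s>0$, maximality gives
$$V_1(t_0-s,x)+V_2(t_0-s,y)\le d(x,y)+H-\Omega s\quad\text{for all }x,y\in X.$$
Define
$$w_s(z):=\sup_{x\in X}\big(V_1(t_0-s,x)-d(x,z)\big).$$
This is finite, because $V_1$ is bounded above and $V_1(t_0-s,x_0)>-\infty$ for small $s$. Thus $w_s$ is $1$-Lipschitz, and
\begin{align}
V_1(t_0-s,\cdot)\le w_s,\qquad V_2(t_0-s,\cdot)\le H-\Omega s-w_s.\label{sep}
\end{align}
Let $m_1,v_1$ be the mean and the variance of $w_s$ under $p^{x_0}_{\alpha^2s}$, and let $m_2,v_2$ be those under $p^{y_0}_{\beta^2s}$. By Lemma~\ref{lem:radial}(i), $v_i=O(s)$, and the third absolute central moments are $O(s^{3/2})$.

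\textit{Step 4. Run the diffusion for time $s$}

Write $\sigma=\sigma(t_0)$, $\sigma_s=\sigma(t_0-s)$ and $q=m_1/(\alpha\sigma_s)$. The semigroup property, \eqref{sep} and Taylor's formula at $q$ give
$$u_1(t_0,x_0)\le\int\Phi\Big(\frac{w_s}{\alpha\sigma_s}\Big)\,dp^{x_0}_{\alpha^2s}=\Phi(q)+\frac{v_1}{2\alpha^2\sigma_s^2}\Phi''(q)+O(s^{3/2}).$$
On the other hand, $\sigma^2=\sigma_s^2+2s$ and $\Phi''(q)=-q\Phi'(q)$. Therefore
$$\Phi\Big(\frac{m_1}{\alpha\sigma}\Big)=\Phi\Big(\frac{\sigma_s}{\sigma}q\Big)=\Phi(q)+\frac{s}{\sigma_s^2}\Phi''(q)+O(s^2).$$
Both error terms are uniform in $q\in\R$. The number $u_1(t_0,x_0)$ lies in $(0,1)$ and does not depend on $s$, so $\Phi^{-1}$ is Lipschitz near it. Comparing the two expansions, we obtain
$$V_1(t_0,x_0)\le m_1+O\big(|v_1-2\alpha^2s|+s^{3/2}\big).$$
The same argument for the $1$-Lipschitz function $H-\Omega s-w_s$ gives
$$V_2(t_0,y_0)\le H-\Omega s-m_2+O\big(|v_2-2\beta^2s|+s^{3/2}\big).$$
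We add these inequalities and use the definition of $H$:
\begin{align}
m_1-m_2\ge r+\Omega s-O\big(|v_1-2\alpha^2s|+|v_2-2\beta^2s|+s^{3/2}\big).\label{boot}
\end{align}

\textit{Step 5. Use the curvature condition}

Since $v_i=O(s)$, the estimate \eqref{boot} first shows that $m_1-m_2\ge r-O(s)$. Hence Lemma~\ref{lem:var} applies to $w_s$, and the error term in \eqref{boot} is in fact $o(s)$. As $w_s$ is $1$-Lipschitz,
$$W_1(p^{x_0}_{\alpha^2s},p^{y_0}_{\beta^2s})\ge m_1-m_2\ge r+\Omega s-o(s).$$
This contradicts \eqref{strict}, and \eqref{Theta} follows.
\end{proof}

\subsection{From sets to functions}
Let $I:=\{d(x,y)\mid x\ne y\}$. For the rest of this section, we fix $\gamma\in\{\alpha-\beta,\alpha+\beta\}$ and a continuous function $\omega:I\to\R$ such that
\begin{align}
D_{\alpha,\beta}(x,y)\le\omega(d(x,y))\quad\text{for all }x\neq y.\label{omega}
\end{align}
On a manifold, the two values of $\gamma$ correspond to the couplings by parallel transport and by reflection \cite{Ken}.

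\begin{lemma}\label{lem:quantile}
Let $r_0=d(x_0,y_0)>0$ and $\Omega>\omega(r_0)$. The following holds for all sufficiently small $h$, with $\delta=h^{3/2}$. Let $F,G$ be continuous with $|F|,|G|\le M$, and suppose that $F(x)+G(y)\le c(d(x,y))$ on $X\times X$ for a non-decreasing function $c$. Then
$$P_{\alpha^2h}F(x_0)+P_{\beta^2h}G(y_0)\le\int_{2\delta}^{1-2\delta}c\big(r_0+\Omega h-\gamma\sqrt{2h}\,\Phi^{-1}(u)\big)\,du+8M\delta.$$
\end{lemma}

\begin{proof}
By continuity of $\omega$, the hypothesis of Proposition~\ref{prop:sets} holds for some $\eta$. Write $\mu=p^{x_0}_{\alpha^2h}$ and $\nu=p^{y_0}_{\beta^2h}$. By Lemma~\ref{lem:radial}(i), we can take $h<h_0$ so small that $\mu(\bar B_{\eta/2}(x_0))$ and $\nu(\bar B_{\eta/2}(y_0))$ are at least $1-\delta$.

For $u\in(0,1)$, let $F^*(u):=\sup\{a\mid\mu(F\ge a)\ge u\}$. Then $\mu(F\ge F^*(u))\ge u$ and $\int_0^1F^*\,du=\int F\,d\mu$. Define $G^*$ in the same way with respect to $\nu$. For $u,u'\in(2\delta,1-2\delta)$, consider the compact sets
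$$A=\{F\ge F^*(u+2\delta)\}\cap\bar B_{\eta/2}(x_0),\qquad B=\{G\ge G^*(u'+2\delta)\}\cap\bar B_{\eta/2}(y_0).$$
They satisfy $\mu(A)\ge u+\delta$, $\nu(B)\ge u'+\delta$ and $|d(A,B)-r_0|\le\eta$. We evaluate $F(x)+G(y)\le c(d(x,y))$ at a closest pair of points in $A\times B$ and apply Proposition~\ref{prop:sets}. This gives
$$F^*(u+2\delta)+G^*(u'+2\delta)\le c\big(r_0+\Omega h-\sqrt{2h}\,(\alpha\Phi^{-1}(u)+\beta\Phi^{-1}(u'))\big).$$
Take $u'=u$ if $\gamma=\alpha+\beta$, and $u'=1-u$ if $\gamma=\alpha-\beta$. Then integrate over $u\in(2\delta,1-2\delta)$. In both cases the left side becomes $\int_{4\delta}^1(F^*+G^*)\,du$, which is at least $\int F\,d\mu+\int G\,d\nu-8M\delta$.
\end{proof}

\subsection{Comparison with a one-dimensional diffusion}
\begin{thm}\label{thm:comp}
Assume \eqref{Lap} and \eqref{omega}. Let $c:[0,T]\times[0,\infty)\to[0,\infty)$ be continuous and non-decreasing in the second variable, with the following two properties.
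\begin{enumerate}[(i)]
\item Near each point of $(0,T]\times I$ there is a $C^2$ function $\wt c\ge c$ such that, at this point,
$$\wt c=c\qquad\text{and}\qquad\partial_t\wt c\ge\gamma^2\,\partial_r^2\wt c+\omega\,\partial_r\wt c.$$
\item The function $t\mapsto c(t,0)$ is non-decreasing. If $\alpha\ne\beta$, there is $\eps_0>0$ such that $c(t,r)=c(t,0)$ for all $t$ and all $r\le\eps_0$.
\end{enumerate}
Then for all $x,y\in X$ and $t\in[0,T]$,
$$\TT_{c(0,\cdot)}(p^x_{\alpha^2t},p^y_{\beta^2t})\le c(t,d(x,y)).$$
\end{thm}

\begin{proof}
Let $F,G\in C_b(X)$ satisfy $F(x)+G(y)\le c(0,d(x,y))$, and let $\eps>0$. By \eqref{dual}, it suffices to show that
$$\Psi(t,x,y):=P_{\alpha^2t}F(x)+P_{\beta^2t}G(y)-c(t,d(x,y))-\eps t\le0.$$
Let $M_0=\|F\|_\infty+\|G\|_\infty+1$. We may replace $F$ and $G$ by the smaller functions $\chi F-(1-\chi)M_0$ and $\chi G-(1-\chi)M_0$, where $\chi\in C_c(X)$ takes values in $[0,1]$, and let $\chi\uparrow1$ at the end. After this replacement, the Feller property shows that $\Psi<0$ outside a compact set.

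Suppose that $\Psi$ has a positive maximum $H$ at $(t_0,x_0,y_0)$. Then $t_0>0$. Put $r_0=d(x_0,y_0)$. For $0<h<t_0$, the functions
$$F_h:=P_{\alpha^2(t_0-h)}F-H-\eps(t_0-h),\qquad G_h:=P_{\beta^2(t_0-h)}G$$
are continuous and uniformly bounded. They satisfy
\begin{align}
F_h(x)+G_h(y)&\le c(t_0-h,d(x,y))\quad\text{for all }x,y\in X,\label{adm}\\
P_{\alpha^2h}F_h(x_0)+P_{\beta^2h}G_h(y_0)&=c(t_0,r_0)+\eps h.\label{gain}
\end{align}

Assume first that $r_0=0$. If $\alpha=\beta$, we integrate \eqref{adm} along the diagonal. If $\alpha\ne\beta$, we integrate $F_h(x)+G_h(y)$ against $p^{x_0}_{\alpha^2h}\otimes p^{x_0}_{\beta^2h}$, which gives mass $O(h^2)$ to $\{d>\eps_0\}$. In both cases, (ii) bounds the left side of \eqref{gain} by $c(t_0,0)+O(h^2)$. This is impossible.

Now assume that $r_0>0$, and let $\Omega>\omega(r_0)$. The function $\zeta(u)=\Omega h-\gamma\sqrt{2h}\,\Phi^{-1}(u)$ tends to zero uniformly on $(2\delta,1-2\delta)$, and
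$$\int_{2\delta}^{1-2\delta}\zeta\,du=\Omega h+o(h),\qquad\int_{2\delta}^{1-2\delta}\zeta^2\,du=2\gamma^2h+o(h).$$
We apply Lemma~\ref{lem:quantile} to \eqref{adm}, bound $c$ by $\wt c$, and expand $\wt c$ at $(t_0,r_0)$. Since $\delta=o(h)$, the left side of \eqref{gain} is at most
$$c(t_0,r_0)+h\big(-\partial_t\wt c+\gamma^2\partial_r^2\wt c+\Omega\,\partial_r\wt c\,\big)(t_0,r_0)+o(h).$$
By (i), this gives $\eps\le(\Omega-\omega(r_0))\,\partial_r\wt c(t_0,r_0)$, which is false for $\Omega$ close to $\omega(r_0)$.
\end{proof}

\section{Ollivier's condition and the dimension}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main2}}
We first add up Ollivier's condition along a geodesic. This is the argument behind the diameter bound in \cite[Section 6]{O09}.

\begin{lemma}\label{lem:index}
Assume $\Oll(K,N)$, and let $r=d(x,y)>0$. For every non-negative $\phi\in C^1[0,r]$ with $\phi(0)=\alpha$ and $\phi(r)=\beta$,
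$$D_{\alpha,\beta}(x,y)\le\int_0^r\big((N-1)\phi'^2-K\phi^2\big)\,du.$$
\end{lemma}

\begin{proof}
Divide a geodesic from $x$ to $y$ into $n$ equal parts by points $x_0,\dots,x_n$, and put $\phi_i=\phi(ir/n)$. By the triangle inequality for $W_1$,
\begin{align*}
D_{\alpha,\beta}(x,y)&\le\sum_{i=0}^{n-1}D_{\phi_i,\phi_{i+1}}(x_i,x_{i+1})\\
&\le\sum_{i=0}^{n-1}\Big((N-1)\frac{(\phi_{i+1}-\phi_i)^2}{r/n}-\min(K\phi_i^2,K\phi_{i+1}^2)\frac rn\Big).
\end{align*}
The last sum converges to the integral as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Assume $\Oll(K,N)$. We prove \eqref{W2} for the times $\alpha^2$ and $\beta^2$. By Lemma~\ref{lem:radial}(i), $W_2(p_s^x,p_0^x)\to0$ as $s\to0$, so we may assume $\alpha,\beta>0$. Let $\gamma=\alpha-\beta$ and $\theta=\theta(\alpha^2,\beta^2)$. Lemma~\ref{lem:index} with an affine $\phi$ gives \eqref{omega} for
\begin{align}
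\omega(r)=\frac{(N-1)\gamma^2}{r}-K\theta r.\label{affine}
\end{align}
For $\eps>0$ and $\eps'=|K|\theta\eps$, define $c(t,r)=a(t)(r-\eps)_+^2+b(t)$ by
$$a'=(\eps'-2K\theta)a,\quad a(0)=1,\qquad b'=(2N\gamma^2+\eps')a,\quad b(0)=0.$$
Property (ii) of Theorem~\ref{thm:comp} is clear, and so is property (i) for $r<\eps$. For $r\ge\eps$, take $\wt c=a\varrho^2+b$ with $\varrho=r-\eps$. Using $0\le\varrho\le r$ and $2\varrho\le1+\varrho^2$, we get
$$\gamma^2\partial_r^2\wt c+\omega\,\partial_r\wt c\le2N\gamma^2a-2K\theta a\varrho^2+2\eps'a\varrho\le a'\varrho^2+b'.$$
Theorem~\ref{thm:comp} at $t=1$ and Minkowski's inequality yield
$$W_2(p^x_{\alpha^2},p^y_{\beta^2})\le\eps+\big(a(1)d(x,y)^2+b(1)\big)^{1/2}.$$
Letting $\eps\to0$, we obtain \eqref{W2}.

Conversely, assume \eqref{W2}. Fix $x\ne y$ and $\alpha,\beta\ge0$, and put $r=d(x,y)$ and $\theta=\theta(\alpha^2,\beta^2)$. We may assume that $D:=D_{\alpha,\beta}(x,y)>-\infty$, and $D<\infty$ holds since $W_1\le W_2$. Choose a sequence $s\downarrow0$ realizing the upper limit, and $1$-Lipschitz functions $w_s$ with
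$$P_{\alpha^2s}w_s(x)-P_{\beta^2s}w_s(y)=W_1(p^x_{\alpha^2s},p^y_{\beta^2s})=r+Ds+o(s).$$
Let $(\xi,\xi')$ be a $W_2$-optimal coupling of these two measures. By Lemma~\ref{lem:var} and the triangle inequality for standard deviations,
$$\Var\big(w_s(\xi)-w_s(\xi')\big)\ge2(\alpha-\beta)^2s+o(s).$$
Hence
$$\E\,d(\xi,\xi')^2\ge\E\big(w_s(\xi)-w_s(\xi')\big)^2\ge r^2+2rDs+2(\alpha-\beta)^2s+o(s).$$
By \eqref{W2}, the left side is at most $r^2-2K\theta r^2s+2N(\alpha-\beta)^2s+o(s)$. Therefore
$$D\le-K\theta r+(N-1)\frac{(\alpha-\beta)^2}{r}.$$
Since $\theta$ lies between $\alpha^2$ and $\beta^2$, this proves $\Oll(K,N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}
Let $(X,d,\mm)$ be an infinitesimally Hilbertian PI space. Its volume growth is at most exponential, because it is geodesic and uniformly locally doubling. We use three known facts.
\begin{enumerate}[(a)]
\item For every Lipschitz function, $|Df|=\lip f$ holds $\mm$-a.e.\ \cite[Theorem 6.1]{Ch}.
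\item There is $C$ such that every $f\in W^{1,2}$ with $|Df|\le1$ has a $C$-Lipschitz representative; see \cite[Chapter 8]{HKST}.
\item The form $\int|Df|^2\,d\mm$ is a regular, strongly local Dirichlet form, and by (b) its intrinsic metric is comparable to $d$. By \cite{St96}, the heat flow is conservative and has a continuous kernel with Gaussian upper bounds for $t\le1$. In particular, it is the semigroup of a diffusion in our sense, and $p_t^x\ll\mm$ for $t>0$.
\end{enumerate}

\begin{lemma}\label{lem:PI}
This diffusion has unit speed.
\end{lemma}

\begin{proof}
Let $f=(R-d_z)_+$. Since $X$ is geodesic, (a) gives $|Df|=1$ a.e.\ on $B_R(z)$. By Fukushima's decomposition \cite[Section 5.2]{FOT}, $f(\xi_t)-f(\xi_0)$ is the sum of a continuous martingale with bracket $2\int_0^t|Df|^2(\xi_u)\,du$ and an additive functional of zero energy. For the latter, the sums of squared increments along equidistant partitions tend to zero in $L^1(\PP_\mm)$.

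Hence, for every probability measure $\mu\ll\mm$, the corresponding sums for $f(\xi)$ converge to this bracket in $\PP_\mu$-probability. Take $\mu=p_s^x$ and use the Markov property. We obtain the convergence in Definition~\ref{def:unit} on the event that the path stays in $B_R(z)$ during $[s,t]$. The probability of this event tends to one as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If the space is $\RCD(K,N)$, then \eqref{W2} holds by Theorem~\ref{thm:EKS}. So $\Oll(K,N)$ follows from Lemma~\ref{lem:PI} and Theorem~\ref{thm:main2}.

Conversely, $\Oll(K,N)$ implies \eqref{W2}. Integrating against an optimal coupling of $\mu$ and $\nu$ gives \eqref{EKS}. It remains to check the last hypothesis of Theorem~\ref{thm:EKS}. Let $f\in W^{1,2}$ with $|Df|\le1$. After truncation we may assume that $f$ is bounded, and by (b) that it is Lipschitz. By Kuwada's duality \cite[Proposition 3.1]{Kuw10}, the case $s=t$ of \eqref{W2} implies
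$$(\lip P_tf)^2(x)\le e^{-2Kt}\int(\lip f)^2\,dp_t^x\quad\text{for every }x\in X.$$
By (a) and (c), the integral is at most one. Since $X$ is geodesic, $P_tf$ is $e^{-Kt}$-Lipschitz. Letting $t\to0$ shows that $f$ is $1$-Lipschitz.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}
(i) As before, we may assume that the two times are $\alpha^2,\beta^2>0$. Let $\gamma$, $\theta$ and $\omega$ be as in \eqref{affine}. For $\eps>0$, put $a(t)=e^{-K\theta t}$ and define $b$ by
$$b'=(N-1)\gamma^2a+K\theta b,\qquad b(0)=\eps.$$
Since $N\ge3$, the function $\wt c=ar+b/r$ satisfies
$$\partial_t\wt c-\gamma^2\partial_r^2\wt c-\omega\,\partial_r\wt c=\frac{(N-3)\gamma^2b}{r^3}\ge0.$$
Let $c(t,r):=\inf_{r'>r}\wt c(t,r')$. Then $c\le\wt c$, with equality for $r\ge\sqrt{b/a}$. For $r\le\sqrt{b/a}$ we have $c=2\sqrt{ab}$, which is non-decreasing in $t$ because $(ab)'=(N-1)\gamma^2a^2$. So Theorem~\ref{thm:comp} applies with $T=1$. As $c(0,r)\ge r$, it gives
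$$W_1(p^x_{\alpha^2},p^y_{\beta^2})\le a(1)d(x,y)+\frac{b(1)}{d(x,y)}.$$
Finally, $b(1)\to(N-1)\gamma^2\sinh(K\theta)/(K\theta)$ as $\eps\to0$.

(ii) If $K>0$, then Lemma~\ref{lem:index} with $\phi(u)=\sin(\pi u/r)$ and $D_{0,0}=0$ shows that the diameter is at most $\pi\sqrt{(N-1)/K}$. Hence we may first replace $K$ by a slightly smaller number and pass to the limit at the end. So, with $k=K/(N-1)$, we assume that $kr^2<\pi^2$ for all $r\in I$. Taking $\phi(u)=\cos(\sqrt k(u-r/2))/\cos(\sqrt k\,r/2)$ in Lemma~\ref{lem:index}, we obtain \eqref{omega} for $\alpha=\beta=1$ and
$$\omega(r)=-2(N-1)\sqrt k\,\tan(\sqrt k\,r/2).$$
For $k<0$, these expressions are read as hyperbolic functions.

Let $c_0(t,r)$ be the total variation distance between two heat kernels of the space form whose poles are at distance $r$. If $k>0$, we extend it constantly to $r>\pi/\sqrt k$. By reflection, $c_0(t,r)$ is the probability that Brownian motion started at distance $r/2$ from a totally geodesic hypersurface has not hit it by time $t$; see \cite{KS}. Thus $c_0$ is non-decreasing in $r$, vanishes at $r=0$, and increases to $1_{\{r>0\}}$ as $t\downarrow0$. It is smooth and solves $\partial_tc_0=4\partial_r^2c_0+\omega\,\partial_rc_0$ for $t>0$ and $r\in I$.

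Theorem~\ref{thm:comp} with $\gamma=2$ and $c(t,r)=c_0(t+\eps,r)$ provides couplings $\pi_\eps$ of $p_t^x$ and $p_t^y$ with
$$\int c_0(\eps,d)\,d\pi_\eps\le c_0(t+\eps,d(x,y)).$$
By monotonicity in $\eps$, any weak limit point $\pi$ as $\eps\to0$ satisfies $\pi(d>0)\le c_0(t,d(x,y))$. This proves (ii).\qed

\section{Appendix}
The first example shows that Ollivier's condition does not imply the Bakry--\'Emery condition on weighted graphs.

\begin{example}
Consider the path $0\sim1\sim2$ with edge weights $1$ and vertex weights $2,1,2$. The chain jumps from the middle vertex to each end at rate $1$, and back at rate $\frac12$. On a path, $W_1$ is the $\ell^1$ distance of the distribution functions. This gives
$$D_{\alpha,\beta}(1,0)=D_{\alpha,\beta}(1,2)=-\frac{\beta^2}2,\qquad D_{\alpha,\beta}(2,0)=-\frac{\alpha^2+\beta^2}2.$$
So $\Oll(\frac12,N)$ holds for every $N>1$. For $f(i)=i$, however, $Lf=(\frac12,0,-\frac12)$ and $\Gamma(f,f)=(\frac14,1,\frac14)$, whence $\Gamma_2(f)(1)=-\frac14$. Thus \eqref{BE} fails even for $K=0$ and $N=\infty$.
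\end{example}

The same happens for a diffusion if the metric is not adapted to it.

\begin{example}
Let $L=\sigma(x)^2\partial_x^2$ on the Euclidean line, where $\sigma$ is smooth, positive, periodic and non-constant. The diffusion is a martingale. If $x>y$ and $\xi,\xi'$ are independent with laws $p^x_{\alpha^2t},p^y_{\beta^2t}$, then
$$\E|\xi-\xi'|=x-y+2\,\E(\xi'-\xi)_+=x-y+O(t^2).$$
So $\Oll(0,N)$ holds for every $N>1$. In the coordinate $u$ with $du=dx/\sigma$, we have $L=\partial_u^2-(\log\sigma)_u\,\partial_u$ and $\Gamma_2(u)=(\log\sigma)_{uu}$. This is negative somewhere, because $\log\sigma$ is bounded and non-constant.
\end{example}

The last example explains why Definition~\ref{def:O} is infinitesimal in time.

\begin{example}\label{ex:three}
The half-line $([0,\infty),|\cdot|,r^{N-1}dr)$ is an $\RCD(0,N)$ space with generator $\partial_r^2+\frac{N-1}r\partial_r$. For $x>0$,
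$$W_1(p_t^x,p_0^0)=\E_x\xi_t=x+\frac{N-1}{x}\,t+\frac{(N-1)(3-N)}{2x^3}\,t^2+o(t^2).$$
Hence the estimate in Corollary~\ref{cor:main}(i) fails for every $N\in(1,3)$.
\end{example}

\end{document}
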